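# Finitely many singular points and energy quantization for the Ericksen–Leslie system in $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lin and Wang constructed global weak solutions of the planar Ericksen–Leslie system that are smooth except at finitely many *times*. Under the same hypotheses, we prove that these solutions have only finitely many singular *points* in space-time, and that the energy lost at each point is an integer multiple of the energy of a harmonic sphere. We also prove that the kinetic energy tends to zero and that the limiting energy is quantized. The main new estimate is $u\in L^p_tL^\infty_x$ for every $p<2$, across the singular times.

## 1. Introduction

Let $u(x,t)\in\mathbb R^2$ be the velocity and $d(x,t)\in\mathbb S^2$ the director, with $x\in\mathbb R^2$. Write $\nabla u=A+\Omega$ for the symmetric and skew parts, extended by zero to $3\times3$ matrices when needed. Put
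$$\tau=\Delta d+|\nabla d|^2d,\qquad N=\partial_td+u\cdot\nabla d-\Omega d .$$
The Ericksen–Leslie system studied in [HLW] is
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla P=\operatorname{div}(\sigma^L-\nabla d\odot\nabla d),\qquad \operatorname{div}u=0,\\
&N=\frac{\tau}{|\lambda_1|}-\frac{\lambda_2}{\lambda_1}\big(Ad-(d\cdot Ad)d\big).
\end{aligned}\tag{1.1}
$$
Here $\operatorname{div}$ is minus the adjoint of $\nabla$, and $\sigma^L$ is the upper left $2\times2$ block of
$$\mu_1(d\cdot Ad)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_4A+\mu_5Ad\otimes d+\mu_6d\otimes Ad .$$
As in [HLW], we assume
$$
\begin{gathered}
\lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3),\\
\mu_4>0,\qquad \mu_1-\lambda_2^2/\lambda_1\ge0,\qquad \mu_5+\mu_6+\lambda_2^2/\lambda_1\ge0 .
\end{gathered}\tag{1.2}
$$
The *simplified system* has $\sigma^L=\mu_4A$ and the director equation $\partial_td+u\cdot\nabla d=\tau$.

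The data satisfy $u_0\in L^2$, $\operatorname{div}u_0=0$, $|d_0|=1$, and $d_0-d_*\in H^1$ for a constant $d_*\in\mathbb S^2$. Set
$$e=\tfrac12(|u|^2+|\nabla d|^2),\qquad E(t)=\int_{\mathbb R^2}e .$$

### Previous results

Global weak solutions with finitely many singular times were constructed for the simplified system by Lin–Lin–Wang [LLW] and Hong [Ho], and for (1.1) by Huang–Lin–Wang [HLW]. Hong–Xin [HX] and Wang–Wang [WW] treated general Oseen–Frank energies. Li–Titi–Xin [LTX] proved uniqueness of the solutions of [HLW].

The theorem of [HLW] also produces at least one bubble at each singular time, describes the solution along a sequence $t_k\to\infty$, and gives global smoothness if $2E(0)\le8\pi$ or if $d_0$ takes values in the upper hemisphere. Decay for the simplified system is known under additional conditions on the data [Liu]. On bounded domains, with a small coupling constant, the simplified system can blow up at any prescribed finite set of points [LLWWZ].

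For the harmonic map heat flow, the singular set is finite [St] and the energy loss is a sum of bubble energies [Qi, DT]. For liquid crystal flow, Lin and Wang [LW, §2.4] ask whether the solution of [LLW] has finitely many singularities. To my knowledge this question and the energy identity at singular times have remained open, even for the simplified system in the plane.

### The new result

Call $(x,t)$, with $t>0$, *regular* if $(u,d)$ and all its spatial derivatives are bounded in a space-time neighbourhood of $(x,t)$. Otherwise call it *singular*.

**Theorem.** *Let $(u,d)$ be the global solution of (1.1)–(1.2) constructed in [HLW], or the corresponding solution of the simplified system, with arbitrary data as above.*

**(a)** *For every $1\le p<2$,*
$$u\in C([0,\infty);L^2(\mathbb R^2))\cap L^p_{\rm loc}([0,\infty);L^\infty(\mathbb R^2)).$$

**(b)** *There are at most $E(0)/4\pi$ singular points $(x_a,t_a)$. There are integers $m_a\ge1$ such that, for every $T>0$,*
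$$|\nabla d(t)|^2dx\;\longrightarrow\;|\nabla d(T)|^2dx+8\pi\sum_{t_a=T}m_a\delta_{x_a}\qquad\text{as }t\uparrow T,$$
*against all bounded continuous functions. In particular, $E(T-)-E(T)=4\pi\sum_{t_a=T}m_a$.*

**(c)** *As $t\to\infty$, $\|u(t)\|_2\to0$ and $\int|\nabla d(t)|^2\to8\pi m_\infty$ for an integer $m_\infty\ge0$.*

**(d)** *If $\deg d_0=0$ and $\int(|u_0|^2+|\nabla d_0|^2)\le16\pi$, then there are no singular times and $E(t)\to0$.*

Part (b) answers the whole-plane version of the question in [LW], with the full Leslie stress. Part (d) doubles the threshold of [HLW]. Indeed, data with $2E(0)\le8\pi$ automatically have degree zero, because harmonic maps of degree $\pm1$ do not lie in $d_*+L^2$. Bounded domains and anisotropic elastic energies are not treated here.

### Method

The obstacle is the term $\int e\,u\cdot\nabla\phi$ in the local energy identity. Since $H^1(\mathbb R^2)\not\subset L^\infty$, the energy inequality does not prevent a shrinking bubble from being carried along a path of infinite length.

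We show that at most times the energy at very high frequencies is quantized, up to a very small error. This energy therefore cannot be dissipated gradually, and high-frequency dissipation must be supplied by a flux from lower frequencies. That flux is small when averaged over many scales. Iterating this gain gives (a).

We use several known ideas: the conservation law for sphere-valued maps (see [He]), the Hopf differential estimate (see [To]), the singular-integral argument behind Allard's strong constancy lemma [Al], and coarse-grained energy fluxes in the spirit of [CET]. Lemma 3 is a frequency-localized relative of the quantization estimates of Topping [To] and Waldron [Wa]. We prove it directly.

## 2. Preliminaries

We use the following facts from [HLW, Theorems 1.3 and 1.4, Lemma 2.1, and the construction in §4]. For the simplified system see [Ho, LLW].

**(H1)** There are times $0=T_0<\dots<T_L<T_{L+1}=\infty$ such that the solution is smooth for $t\ne T_i$. On compact subintervals of $[T_i,T_{i+1})$ we have $u,\nabla d\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^2_{t,x}$, and the energy identity holds. The map $t\mapsto(u,d-d_*)$ is weakly continuous from $[0,\infty)$ to $L^2\times H^1$.

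**(H2)** There is $\varepsilon_0>0$ such that $\limsup_{t\uparrow T_i}\sup_x\int_{B_r(x)}e\ge\varepsilon_0$ for all $r>0$ and $1\le i\le L$.

**(H3)** If a weak solution satisfies $u,\nabla d\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^2_{t,x}$ on an open cylinder, then every point of that cylinder is regular.

Strong $L^2$-continuity of $u$ is asserted in [HLW, §4, Claim 2], from a bound established there only before energy concentrates. We do not use that assertion, and we prove it in §6.

### The form of the system

Put
$$X=(\nabla u,\tau),\qquad \nu=\partial_td+u\cdot\nabla d,\qquad \sigma=\sigma^L-\tfrac{\mu_4}{2}(\nabla u)^T,$$
$$\mathcal T(v)=\nabla v\odot\nabla v-\tfrac12|\nabla v|^2\,\mathrm{Id},\qquad q=P+\tfrac12|\nabla d|^2 .$$
The system becomes
$$\partial_tu+\operatorname{div}\big(u\otimes u+\mathcal T(d)-\sigma\big)+\nabla q=0,\qquad(\sigma,\nu)=\mathcal M(d)X,\tag{2.1}$$
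where $\mathcal M(d)$ is a linear map depending smoothly on $d$.

For (1.1), substituting the formula for $N$ gives the algebraic identity behind [HLW, Lemma 2.1]:
$$\mathcal M(d)X\cdot X=\frac{\mu_4}{2}|\nabla u|^2+\frac{|\tau|^2}{|\lambda_1|}+\Big(\mu_1-\frac{\lambda_2^2}{\lambda_1}\Big)(d\cdot Ad)^2+\Big(\mu_5+\mu_6+\frac{\lambda_2^2}{\lambda_1}\Big)|Ad|^2 .$$
For the simplified system the right side is $\frac{\mu_4}2|\nabla u|^2+|\tau|^2$. Extend $\mathcal M(d)$ from $\mathbb R^{2\times2}\times d^\perp$ by setting $\mathcal M(d)(0,d)=(0,d)$. Then
$$\mathcal M(d)Y\cdot Y\ge c|Y|^2\qquad\text{for all }Y\in\mathbb R^{2\times2}\times\mathbb R^3.\tag{2.2}$$

The constants in $\lesssim$ and $O(\cdot)$ depend only on $E(0)$, the coefficients and $p$. Let $g(t)=\|X(t)\|_2$. Between singular times $E'=-\langle\mathcal M(d)X,X\rangle$, and $E$ cannot increase at a singular time. With Ladyzhenskaya's inequality this gives
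$$\int_0^\infty g^2\lesssim1,\qquad\|u\|_4^2\lesssim g .$$

We have $\operatorname{div}\mathcal T(d)=\tau\cdot\nabla d$. Thus the Hopf differential $\mathcal T_{11}-i\mathcal T_{12}\in L^1$ is the Cauchy transform of a function with $L^1$ norm $\lesssim\|\tau\|_2$. Hence
$$\|\operatorname{div}\mathcal T(d)\|_1+\|\mathcal T(d)\|_{L^{2,\infty}}\lesssim\|\tau\|_2.\tag{2.3}$$

### Frequency notation

Fix a smooth, radial, nonincreasing function $\hat\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\mathbb Z$, let $S_j$ be the multiplier $\hat\varphi(2^{-j}\xi)$, with kernel $\varphi_j$. Put $H_j=1-S_j$ and $D_j=S_j-S_{j-1}$. We use Bernstein's inequalities freely. Define
$$f_j=\|H_jX\|_2,\qquad\Lambda_j=\|H_jd\|_2,\qquad\kappa_k=\sum_{j\le k}4^j\Lambda_j,\qquad\theta_k=2^{-k}\kappa_k .$$
Both $f_j$ and $\Lambda_j$ are nonincreasing in $j$, and $\kappa_k\le\kappa_{k+1}\le5\kappa_k$. By Plancherel's theorem and Young's inequality,
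$$\sum_j4^j\Lambda_j^2+\sum_k\theta_k^2\lesssim1.\tag{2.4}$$

When an index $k$ is specified, we write $W=S_kd$ and $V=H_kd$. These maps are bounded, their gradients are bounded in $L^2$, and
$$\|\nabla W\|_\infty+\|\nabla^2W\|_2\lesssim\kappa_k,\qquad\|V\|_2\le4^{-k}\kappa_k,\qquad\|\nabla(|\nabla W|^2W)\|_2\lesssim\kappa_k^2.\tag{2.5}$$
Since $1-|W(x)|^2=\int\varphi_k(y)|d(x-y)-W(x)|^2dy$, we also have
$$\|1-|W|^2\|_\infty\lesssim4^k\Lambda_k^2+4^{-k}\|\nabla W\|_\infty^2\lesssim\theta_k^2.\tag{2.6}$$

## 3. Estimates at a fixed time

In this section $d:\mathbb R^2\to\mathbb S^2$ is smooth, $d-d_*\in H^1$, $\|\nabla d\|_2^2\le2E(0)$, and $\tau\in L^2$. Put $J_\alpha=d\times\partial_\alpha d$. Repeated indices are summed.

**Lemma 1.** *For every $k$,*
$$\Delta d=\tau-|\nabla W|^2W+\partial_\alpha(J_\alpha\times V)+\mathcal R,\qquad\|S_{k+1}\mathcal R\|_2\lesssim2^{-k}\kappa_k(\kappa_k+\|\tau\|_2).\tag{3.1}$$
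*Consequently, for $j\le k$,*
$$4^j\|D_jd\|_2\lesssim\|D_j\tau\|_2+4^j\Lambda_k+2^{-j}\kappa_k(\kappa_k+\|\tau\|_2).\tag{3.2}$$

*Proof.* We have $\partial_\alpha d=J_\alpha\times d$ and $\partial_\alpha J_\alpha=d\times\tau$. Therefore
$$\Delta d=\partial_\alpha(J_\alpha\times V)+(d\times\tau)\times W+J_\alpha\times\partial_\alpha W .$$
In the last term, insert
$$J_\alpha=W\times\partial_\alpha W+V\times\partial_\alpha(d+W)+\partial_\alpha(W\times V).$$
This gives the identity in (3.1), with
$$
\begin{aligned}
\mathcal R={}&-(d\times\tau)\times V+\big(V\times\partial_\alpha(d+W)\big)\times\partial_\alpha W-(W\times V)\times\Delta W\\
&+\partial_\alpha\big((W\times V)\times\partial_\alpha W\big)+(W\cdot\partial_\alpha W)\partial_\alpha W .
\end{aligned}
$$
The first three terms have $L^1$ norm $\lesssim\Lambda_k(\kappa_k+\|\tau\|_2)$. The fourth is the divergence of a field with $L^2$ norm $\lesssim\Lambda_k\kappa_k$.

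For the fifth, note that $|W|^2-1$ has frequencies $\lesssim2^k$ and $L^2$ norm $\lesssim\Lambda_k$. Hence $\|W\cdot\nabla W\|_2\lesssim2^k\Lambda_k$. Altogether $\|S_{k+1}\mathcal R\|_2\lesssim2^k\Lambda_k(\kappa_k+\|\tau\|_2)$, which proves (3.1).

To obtain (3.2), apply $D_j$ and use (2.5) and $\|J_\alpha\times V\|_1\lesssim\Lambda_k$. ∎

The next lemma finds a long range of scales that contains no bubble.

**Lemma 2.** *Let $\Gamma=2001$. There are $\ell_0$ and $n_0$, depending only on $E(0)$, with the following property. If $n\ge n_0$ and $\|\tau\|_2\le2^{n/4}$, then $\kappa_{100n'}\le2^{n'}$ for at least one $n'\in\{n,\Gamma n,\dots,\Gamma^{\ell_0}n\}$.*

*Proof.* Put $x_j=2^j\Lambda_j$, so that $\theta_j=\frac12\theta_{j-1}+x_j$. Both sequences are bounded. Apply (3.2), with $k=j+m$, to
$$\Lambda_j\le\Lambda_k+\sum_{j<i\le k}\|D_id\|_2 .$$
This gives
$$x_j\le Cm2^{-m}x_{j+m}+C_m\big(2^{-j}\|\tau\|_2+\theta_j^2\big),$$
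where $C$ is independent of $m$. Fix $m$ with $Cm2^{-m}\le2^{-m/2}$ and iterate. We obtain
$$\theta_j\le\tfrac12\theta_{j-1}+C2^{-j}\|\tau\|_2+C\sum_{i\ge j}2^{-(i-j)/2}\theta_i^2.\tag{3.3}$$

Suppose that $\|\tau\|_2\le2^a$ and that $\theta_i\le\varepsilon\le1$ for $a\le i\le b$. Set
$$\gamma=1-\tfrac1{400},\qquad w_j=2^{-\gamma(j-a)}+2^{-(b-j)/4},\qquad\beta=\max_{a\le j\le b}\theta_j/w_j .$$
Then $w_{j-1}\le2^\gamma w_j$, and $w_i\le2^{(i-j)/4}w_j$ for $i\ge j$. The terms with $i>b$ in (3.3) sum to $O(2^{-(b-j)/2})$. Hence
$$\theta_j/w_j\le(2^{\gamma-1}+C\varepsilon)\beta+C\qquad(a<j\le b),$$
while $\theta_a/w_a\le1$. For a fixed small $\varepsilon$, it follows that $\beta\lesssim1$.

By (2.4), at most $\ell_0\lesssim\varepsilon^{-2}$ indices satisfy $\theta_i>\varepsilon$. The $\ell_0+1$ intervals $[a,b]=[\lceil n'/4\rceil,500n']$ are disjoint, so one of them contains no such index. For that interval,
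$$\kappa_{100n'}\lesssim2^{100n'}w_{100n'}\lesssim2^{n'/2}.$$
This proves the lemma when $n_0$ is large. ∎

**Lemma 3.** *Let $\delta>0$ satisfy $\delta^3\ge4^{-k}\kappa_k(\kappa_k+\|\tau\|_2)$. Then*
$$\|S_{k+1}(\mathcal T(d)-\mathcal T(W))\|_2\lesssim2^k\delta^2.\tag{3.4}$$
*Let $\mathcal O$ be either $\mathbb R^2$ or a disc on whose boundary $|V|<\delta$. There are integers $m_\pm\ge0$ such that*
$$\int_{\mathcal O}|\nabla V|^2=8\pi(m_++m_-)+O(\delta).\tag{3.5}$$
*If $\mathcal O=\mathbb R^2$, these integers also satisfy*
$$8\pi\,|\deg d-m_++m_-|\le\|\nabla W\|_2^2+O(\delta).\tag{3.6}$$

*Proof.* For $\delta\ge1$ everything follows from the energy bound, so assume $\delta<1$.

*Step 1: $V$ is almost conformal.* Let $G=\{|V|>\delta\}$. Then $|G|^{1/2}\le\Lambda_k/\delta$, so $(\kappa_k+\|\tau\|_2)|G|^{1/2}\le\delta^2$. By (2.3) and (2.5),
$$\int_G\Big(|\mathcal T(d)|+|\tau|+|\nabla W|\big(|\nabla W|+|\nabla d|\big)\Big)\lesssim\delta^2.\tag{3.7}$$
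In particular, $\int_G|\mathcal T(V)|\lesssim\delta^2$.

Test the equation $\Delta V=\tau-\Delta W-|\nabla d|^2d$ with
$$Y=V\min\{1,4\delta^2/|V|^2\}\in H^1\cap L^\infty .$$
The largest eigenvalue of $\nabla V\odot\nabla V$ is at most $\frac12|\nabla V|^2+|\mathcal T(V)|$. So, on $\{|V|>2\delta\}$,
$$\nabla V:\nabla Y=\frac{4\delta^2}{|V|^2}\big(|\nabla V|^2-2|\nabla|V||^2\big)\ge-2|\mathcal T(V)| .$$
Next, $\int|\tau-\Delta W||Y|\lesssim\delta^3$. Finally, the identity $2d\cdot V=|V|^2+1-|W|^2$ and (2.6) give $|d\cdot Y|\lesssim\delta^2$. It follows that
$$\int_{\{|V|\le2\delta\}}|\nabla V|^2\lesssim\delta^2,\qquad\text{and hence}\qquad\|\mathcal T(V)\|_1\lesssim\delta^2.\tag{3.8}$$

The entries of $\mathcal T(d)-\mathcal T(W)-\mathcal T(V)$ are linear combinations of the terms
$$\partial_\alpha W\cdot\partial_\beta V=\partial_\beta(\partial_\alpha W\cdot V)-\partial_\alpha\partial_\beta W\cdot V .$$
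After applying $S_{k+1}$, these have $L^2$ norm $\lesssim2^k\kappa_k\Lambda_k\le2^k\delta^3$. This proves (3.4).

*Step 2: the multiplicities are almost constant.* Let $\chi=1_{\mathcal O}\,\zeta(|V|/\delta)$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\chi\in H^1$ and $\chi=0$ outside $G$. By (3.7) and (3.8),
$$\int|\nabla\chi||\nabla d|\lesssim\delta,\qquad\int_{\{0<\chi<1\}}|\nabla d|^2\lesssim\delta^2.\tag{3.9}$$

Let $\mathsf J=d\cdot(\partial_1d\times\partial_2d)$. If $s_1\ge s_2$ are the singular values of $\nabla d$, then $|\mathsf J|=s_1s_2$ and $|s_i^2-s_1s_2|\le s_1^2-s_2^2\lesssim|\mathcal T(d)|$. So for $\psi\in C^\infty(\mathbb S^2)$ the chain rule gives
$$\Delta(\psi\circ d)=\nabla\psi(d)\cdot\tau+|\mathsf J|\,(\Delta\psi)(d)+O\big(\|\nabla^2\psi\|_\infty|\mathcal T(d)|\big).$$
Also, $\mathsf J\,(\Delta\psi)(d)\,dx$ is the exterior derivative of the pullback of the one-form $*\mathrm d\psi$.

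Multiply both identities by $\chi$ and integrate by parts. By (3.7), (3.9) and the inequality $\|\nabla\psi\|_\infty\lesssim\|\nabla^2\psi\|_\infty$,
$$\Big|\int\chi\,\mathsf J_\pm\,(\Delta\psi)(d)\Big|\lesssim\delta\|\nabla^2\psi\|_\infty,\qquad\mathsf J_\pm=\max\{\pm\mathsf J,0\}.$$
By the area formula, the integral on the left equals $\int_{\mathbb S^2}\mathsf N_\pm\Delta\psi$, where
$$\mathsf N_\pm(z)=\sum_{d(x)=z,\ \pm\mathsf J(x)>0}\chi(x).$$
The Hahn–Banach theorem now gives $\Delta\mathsf N_\pm=\operatorname{div}\operatorname{div}\omega_\pm$, for tensor-valued measures $\omega_\pm$ of mass $\lesssim\delta$.

On $\mathbb S^2$, the operator $\Delta^{-1}\operatorname{div}\operatorname{div}$ is a classical pseudodifferential operator of order zero. It is therefore of weak type $(1,1)$. Smooth $\mathsf N_\pm$ and $\omega_\pm$ by an approximate identity on $SO(3)$, apply this bound, and pass to the limit. Writing $\overline{\mathsf N}_\pm$ for the means, we obtain
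$$\|\mathsf N_\pm-\overline{\mathsf N}_\pm\|_{L^{1,\infty}(\mathbb S^2)}\lesssim\delta .$$

*Step 3: integrality.* Counting only the preimages at which $\chi=1$ gives integer-valued functions. By (3.9), they are within $O(\delta^2)$ of $\mathsf N_\pm$ in $L^1$. Together with Step 2, this shows that $\overline{\mathsf N}_\pm=m_\pm+O(\delta)$ for integers $m_\pm\ge0$.

By (3.7) and (3.8),
$$\int_{\mathcal O}|\nabla V|^2=2\int\chi|\mathsf J|+O(\delta^2)=8\pi(\overline{\mathsf N}_++\overline{\mathsf N}_-)+O(\delta^2),$$
which gives (3.5). If $\mathcal O=\mathbb R^2$, then (3.8) gives
$$2\int(1-\chi)|\mathsf J|\le\int(1-\chi)|\nabla d|^2\le\|\nabla W\|_2^2+O(\delta).$$
Since $\int\mathsf J=4\pi\deg d$, this proves (3.6). ∎

## 4. The energy flux

**Lemma 4.** *For every $j$ and almost every $t$,*
$$\|\partial_tS_ju\|_2\lesssim2^jg,\tag{4.1}$$
$$\|H_j(\sigma,\nu)-\mathcal M(d)H_jX\|_2\lesssim\theta_jg,\tag{4.2}$$
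$$\|(\partial_t+u\cdot\nabla)H_jd\|_2\lesssim f_j+\theta_jg\lesssim g.\tag{4.3}$$

*Proof.* Estimate (4.1) follows from (2.1) and (2.3) after applying the Leray projection.

For the other two estimates, take $W=S_jd$ and $V=H_jd$. The kernel of $[S_j,\mathcal M(d)]$ is bounded by a constant times
$$|\varphi_j(x-y)|\big(\kappa_j|x-y|+|V(x)|+|V(y)|\big).$$
By Young's inequality and the Hilbert–Schmidt bound, its operator norm on $L^2$ is $\lesssim2^{-j}\kappa_j+2^j\Lambda_j\lesssim\theta_j$. This is (4.2).

Next, $(\partial_t+u\cdot\nabla)H_jd=H_j\nu+[S_j,u\cdot\nabla]d$. With $u_y(x)=u(x-y)-u(x)$, the commutator equals
$$\int\varphi_j(y)\,u_y(x)\cdot\nabla W(x-y)\,dy+\int\big(\nabla\varphi_j(y)\cdot u_y(x)\big)V(x-y)\,dy .$$
Since $\|u_y\|_2\le|y|g$, the first integral has $L^2$ norm $\lesssim2^{-j}\kappa_jg$. By Cauchy–Schwarz in $y$, the second has $L^2$ norm at most $\Lambda_j\||y|\nabla\varphi_j\|_2\,g\lesssim2^j\Lambda_jg$. With (4.2), this gives (4.3). ∎

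Because $\operatorname{div}u=0$ and $D_j=H_{j-1}-H_j$, estimate (4.3) implies
$$|\Lambda_j'|\lesssim f_j+\theta_jg,\qquad|\kappa_j'|\lesssim4^jg,\qquad\Big|\frac d{dt}\|D_jd\|_2\Big|\lesssim f_{j-1}+\theta_jg.\tag{4.4}$$

Fix a compact interval $I\subset(T_i,T_{i+1})$ with $0<|I|\le1$. **No constant below depends on $I$.** Let $M$ be the uncentred maximal operator over subintervals of $I$. Maximal functions are lower semicontinuous. So is $g$, by smoothness and Fatou's lemma, and hence $g\le Mg$ everywhere on $I$.

For a large integer $n$, set
$$K=2^n,\qquad R=R_n=2^{\sqrt n/2},\qquad F=f_n+K^{-1}(1+g).$$
Define the compact set of good times
$$Z_n=\{t\in I:\ \kappa_{100n}(t)\le K,\ \ Mg(t)\le R\}.$$
Finally, put
$$\mathcal E_j=\tfrac12\|H_ju\|_2^2+\tfrac12\|\nabla H_jd\|_2^2,\qquad y_j=\|D_ju\|_2+2^j\|D_jd\|_2 .$$

**Lemma 5.** *Let $30n\le j\le99n$ and $t_0\in Z_n$. Let $t\in I$ satisfy $|t-t_0|\le4^{-j}$, and put $\Theta=4^j|\int_{t_0}^tF|$. If $t$ lies outside a null set that does not depend on $t_0$, then at time $t$*
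$$2^jy_j\lesssim F+\Theta,\qquad|y_j'|\lesssim2^jF,\tag{4.5}$$
$$\big|\mathcal E_j'+\langle\mathcal M(d)H_jX,H_jX\rangle\big|\lesssim\Theta F+K^{-1}(1+g)^2.\tag{4.6}$$

*Proof.* Take $k=j+n\le100n$, $W=S_kd$, $V=H_kd$ and $\kappa=\kappa_k$. We have $|\int_{t_0}^tg|\le4^{-j}K$. So (4.1) and (4.4) give, at all times between $t_0$ and $t$,
$$\kappa\lesssim K^3,\qquad\|\nabla S_{j+1}u\|_2\lesssim K,\qquad\|S_ju\|_\infty\lesssim2^{j/2}\|S_ju\|_4\lesssim2^{j/2}K^{1/2}.\tag{4.7}$$
We will repeatedly use the inequality $K^72^{-j/3}\le K^{-1}$.

By (4.4), $|\Lambda_k'|\lesssim F$ between $t_0$ and $t$. Also $\Lambda_k(t_0)\le4^{-k}K$. Hence
$$4^j\Lambda_k(t)\lesssim K^{-1}+\Theta.\tag{4.8}$$
By (4.2),
$$\|H_{j-n}(\sigma,\nu)\|_2\lesssim F.\tag{4.9}$$
By (3.4),
$$\|S_{k+1}(\mathcal T(d)-\mathcal T(W))\|_2\lesssim2^{-k/3}\big(\kappa(\kappa+g)\big)^{2/3}\lesssim2^{-j/3}K^4(1+g).\tag{4.10}$$

*Proof of (4.5).* The first bound follows from (3.2) and (4.8). The director part of the second bound follows from (4.4).

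For the velocity part, it suffices by (2.1) to show that $D_j\sigma$, $D_j\mathcal T(d)$ and $D_j(u\otimes u)$ have $L^2$ norm $\lesssim F$. For $\sigma$, use (4.9). For $\mathcal T(d)$, use (4.10) and $\|D_j\mathcal T(W)\|_2\lesssim2^{-j}\kappa^2$. For the last term, write $u=S_ju+H_ju$ to get
$$\|D_j(u\otimes u)\|_2\lesssim2^{-j}\|S_ju\|_\infty\,g+2^j\|H_ju\|_2^2\lesssim2^{-j/2}K^{1/2}g+f_j\lesssim F .$$

*Proof of (4.6).* Let $Q=1-H_j^2$ and $U=Qu$. Then $Q=QS_{j+1}$ and
$$\mathcal E_j=E-\tfrac12\langle Qu,u\rangle-\tfrac12\langle Q\nabla d,\nabla d\rangle .$$
Differentiating, and using (2.1) and the energy identity, we find
$$\mathcal E_j'=-\langle H_j(\sigma,\nu),H_jX\rangle+\mathrm I-\mathrm{II}-\mathrm{III},$$
where
$$\mathrm I=\langle Q(\Delta d-\tau),\nu\rangle,\qquad\mathrm{II}=\langle\nabla U,u\otimes u\rangle,\qquad\mathrm{III}=\langle\nabla U,\mathcal T(d)\rangle+\langle Q\Delta d,u\cdot\nabla d\rangle .$$
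Call a term *negligible* if it is $O(K^72^{-j/3}(1+g)^2)$. By (4.2), replacing $H_j(\sigma,\nu)$ with $\mathcal M(d)H_jX$ makes a negligible error.

In $\mathrm I$, insert (3.1). The contribution of $\mathcal R$ is negligible. Since $d\cdot\nu=0$,
$$-\langle Q(|\nabla W|^2W),\nu\rangle=\langle H_j^2(|\nabla W|^2W),\nu\rangle+\langle|\nabla W|^2V,\nu\rangle=O(2^{-j}\kappa^2g),$$
which is also negligible. The remaining contribution is estimated by (4.9) and (4.8):
$$|\langle J_\alpha\times V,\partial_\alpha Q\nu\rangle|\lesssim\Lambda_k\|\nabla Q\nu\|_\infty\lesssim\Lambda_k\big(4^j\|H_{j-n}\nu\|_2+4^{j-n}g\big)\lesssim(K^{-1}+\Theta)F .$$

By incompressibility, $\mathrm{II}=\langle u\cdot\nabla U,H_j^2u\rangle$. Therefore
$$|\mathrm{II}|\le\|u\|_4\|\nabla U\|_2\|H_j^2u\|_4\lesssim2^{-j/2}Kg^{3/2},$$
which is negligible.

Finally, $Q\Delta d=Q\Delta W$ and $\langle\nabla U,\mathcal T(W)\rangle=-\langle\Delta W,U\cdot\nabla W\rangle$. Hence
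$$\mathrm{III}=\langle\nabla U,\mathcal T(d)-\mathcal T(W)\rangle-\langle u\cdot\nabla Q\Delta W,V\rangle+\big\langle\Delta W,\ (H_j^2u)\cdot\nabla W-H_j^2(u\cdot\nabla W)\big\rangle .$$
The first term is negligible by (4.7) and (4.10). The second is bounded by
$$\|u\|_4\|\nabla Q\Delta W\|_4\,\Lambda_k\lesssim2^{-j/2}\kappa^2g^{1/2}.$$
The third is bounded by a constant times
$$2^{-j}\kappa\big(\kappa g+\|u\|_4\|\nabla^2W\|_4\big)\lesssim2^{-j}\kappa^2\big(g+2^{k/2}g^{1/2}\big).$$
Both are negligible. This proves (4.6). ∎

## 5. Decay of the high-frequency dissipation

**Proposition 6.** *Let $1<p<2$. There is a constant $C$, depending on the solution and on $p$ but not on $I$, such that*
$$\|f_n\|_{L^p(I)}\le Cn^{-2}\qquad(n\ge1).$$

*Proof.* Throughout, $n$ is larger than a threshold that does not depend on $I$.

*Step 1: quantization at good times.* Let $30n<j\le31n$ and $t\in Z_n$. Apply (3.5) with $k=98n$, $\delta=K^{-64}$ and $\mathcal O=\mathbb R^2$. Since also $\|H_ku\|_2\le2^{-k}K$, there is an integer $m(t)$ with
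$$\mathcal E_{98n}(t)=4\pi m(t)+O(K^{-64}).$$
Put $r_j=\mathcal E_j-\mathcal E_{98n}$. By Plancherel's theorem,
$$\mathcal E_j(t)=4\pi m(t)+r_j(t)+O(K^{-64}),\qquad0\le r_j(t)\lesssim\sum_{i=j}^{99n}y_i(t)^2\lesssim4^{-j}K^2.\tag{5.1}$$

Suppose that $t<t'$ lie in $Z_n$ and $t'-t\le4^{-j}$. By (4.6), the bound $F\lesssim1+g$ and Cauchy–Schwarz,
$$|\mathcal E_j(t')-\mathcal E_j(t)|\lesssim\int_t^{t'}(1+g)^2 .$$
Since $g\in L^2(0,\infty)$, the right side tends to zero uniformly as $n\to\infty$. Thus, for large $n$,
$$m(t)=m(t')\qquad\text{whenever }t,t'\in Z_n\text{ and }|t-t'|\le4^{-j}.\tag{5.2}$$

*Step 2: the estimate at one scale.* For $s>0$, put
$$Z^s=Z_n\cap\{MF\le s\},\qquad\Psi=\min\{MF,s\}.$$
The set $Z^s$ is compact, and we may assume it is nonempty. We will use the following observation.

$(*)$ If a subinterval of $I$ meets $Z^s$, then the mean of $F$ over it is at most $\Psi(t)$ at each of its points $t$.

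Call the bounded components $(a,b)$ of $\mathbb R\setminus Z^s$ *gaps*. A gap is *$j$-short* if $b-a\le4^{-j}$, and *$j$-long* otherwise. Removing the $j$-long gaps from the convex hull of $Z^s$ leaves at most $1+4^j$ compact intervals $[a',b']$, with endpoints in $Z^s$.

By (5.2), $m$ is constant on $Z^s\cap[a',b']$. So (5.1) gives
$$\mathcal E_j(a')-\mathcal E_j(b')\le r_j(a')+CK^{-64}.\tag{5.3}$$
For the leftmost interval, $r_j(a')\lesssim K^{-1}$. For each of the others, $a'=b$ is the right endpoint of a $j$-long gap. Apply (4.5) with $t_0=b$. For $j\le i\le99n$ we get
$$y_i(b)\le\int_{b-4^{-i}}^b\big(4^iy_i+|y_i'|\big)\lesssim2^i\int_{b-4^{-i}}^bF .$$
By $(*)$, it follows that $y_i(b)^2\lesssim\int_{b-4^{-i}}^{b-4^{-i-1}}\Psi^2$. Summing over $i$,
$$r_j(b)\lesssim\int_{b-4^{-j}}^b\Psi^2.\tag{5.4}$$

Now integrate (4.6) over the intervals $[a',b']$. At points of $Z^s$, take $t_0=t$, so that $\Theta=0$. In a $j$-short gap $(a,b)$, take $t_0=a$. Then $(*)$ gives
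$$\int_a^b\Theta F\le4^j\Big(\int_a^bF\Big)^2\le4^j(b-a)\int_a^b\Psi^2 .$$
Using (2.2), (5.3), (5.4) and $(1+4^j)K^{-64}\le K^{-1}$, we obtain
$$\int_{Z^s}f_j^2\lesssim\sum_{j\text{-short}}4^j(b-a)\int_a^b\Psi^2+\sum_{j\text{-long}}\int_{b-4^{-j}}^b\Psi^2+K^{-1}.\tag{5.5}$$

*Step 3: averaging over scales.* Sum (5.5) over the $n$ values $30n<j\le31n$, and consider one gap $(a,b)$.

The indices for which this gap is short contribute at most $\frac43\int_a^b\Psi^2$, by summing a geometric series. Among the indices for which it is long, the first $\lceil\sqrt n\rceil$ contribute at most $\int_a^b\Psi^2$ each. Since $\Psi\le s$, the rest contribute $O(4^{-\sqrt n}s^2(b-a))$ in total.

Sum over the gaps, divide by $n$, and use $f_{31n}\le f_j$. The result is
$$\int_{Z^s}f_{31n}^2\lesssim n^{-1/2}\int_I\min\{MF,s\}^2+R^{-4}s^2+K^{-1}.\tag{5.6}$$

*Step 4: passage to $L^p$.* Put $\Phi=MF+R^{-1}$. On $Z_n$ we have $R^{-1}\le\Phi\le3R$, and $t\in Z^s$ for all $s\in[\Phi(t),2\Phi(t)]$. Multiply (5.6) by $s^{p-3}$ and integrate over $R^{-1}\le s\le6R$. Since $\int_0^\infty\min\{z,s\}^2s^{p-3}ds=C_pz^p$, we get
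$$\int_{Z_n}f_{31n}^2\Phi^{p-2}\lesssim n^{-1/2}\int_I\Phi^p+R^{-2}.$$
Now use the elementary inequality $f^p\le\eta^p\Phi^p+\eta^{p-2}f^2\Phi^{p-2}$ with $\eta=n^{-1/4}$. The maximal theorem gives $\|\Phi\|_{L^p(I)}\lesssim\|f_n\|_{L^p(I)}+R^{-1}$. Since $n^{1/2}R^{-2}\lesssim R^{-p}$, we conclude that
$$\|f_{31n}\|_{L^p(Z_n)}\lesssim n^{-1/4}\|f_n\|_{L^p(I)}+R_n^{-1}.\tag{5.7}$$

*Step 5: iteration.* By Lemma 2, the set $\{Mg\le R_n\}$ is covered by the sets $Z_{\Gamma^\ell n}$ with $0\le\ell\le\ell_0$. On its complement,
$$\int_{\{Mg>R_n\}}g^p\le R_n^{p-2}\int_I(Mg)^2\lesssim R_n^{p-2}.$$
Put $a_n=\|f_n\|_{L^p(I)}$ and $\Gamma_1=31\Gamma^{\ell_0}$. The sequence $a_n$ is nonincreasing, and $a_n\lesssim1$. Applying (5.7) at each index $\Gamma^\ell n$ gives
$$a_{\Gamma_1n}\le Cn^{-1/4}a_n+C2^{-c\sqrt n}.$$
For large $n$ this implies $(\Gamma_1n)^2a_{\Gamma_1n}\le\frac12n^2a_n+1$. So $n^2a_n$ is bounded along a geometric sequence of indices, and by monotonicity it is bounded for all $n$. ∎

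## 6. Proof of the Theorem

### 6.1. The velocity

By Bernstein's inequality, $\|u\|_\infty\lesssim1+\sum_{n\ge1}f_n$. Proposition 6 therefore bounds $\|u\|_{L^p(I;L^\infty)}$ independently of $I$. By monotone convergence, $u\in L^p_{\rm loc}([0,\infty);L^\infty)$ for all $p<2$.

By (4.1) and weak continuity, each $S_ju$ is locally absolutely continuous from $[0,\infty)$ to $L^2$. Hence, for every $t\ge0$,
$$\|D_ju(t)\|_2\le\int_t^{t+4^{-j}}\big(4^j\|D_ju\|_2+\|\partial_tD_ju\|_2\big)\lesssim2^j\int_t^{t+4^{-j}}g .$$
Square, sum over $j\ge k$, and apply Hardy's inequality:
$$\sum_{j\ge k}\|D_ju(t)\|_2^2\lesssim\int_0^{4^{1-k}}\Big(\frac1h\int_t^{t+h}g\Big)^2dh\lesssim\int_t^{t+4^{1-k}}g^2 .$$
Letting $k\to+\infty$ shows that $S_ku\to u$ in $L^2$, uniformly in $t$. This completes the proof of (a). Letting $k\to-\infty$ gives
$$\|u(t)\|_2^2\lesssim\int_t^\infty g^2\longrightarrow0\qquad\text{as }t\to\infty.\tag{6.1}$$

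### 6.2. The singular set is finite

Fix a singular time $T$. At smooth times, (2.1) gives the local energy identity
$$\partial_te+\operatorname{div}\mathcal F=-\mathcal M(d)X\cdot X,\qquad|\mathcal F|\lesssim e|u|+e^{1/2}|X|+|q||u| .$$
The pressure $q$ is a double Riesz transform of $\Xi=u\otimes u+\mathcal T(d)-\sigma$. By (2.3), $\|q\|_{L^{2,\infty}}\lesssim\|\Xi\|_{L^{2,\infty}}\lesssim g$. Thus $\|q\|_{L^{4/3}(B_\rho)}\lesssim\rho^{1/2}g$, and
$$\int_{B_\rho}|\mathcal F|\lesssim\|u\|_\infty+g+\rho^{1/2}g^{3/2}.\tag{6.2}$$

By (a), the right side is integrable in time up to $T$. So $\int e(t)\phi$ has a limit as $t\uparrow T$, for each $\phi\in C_c^\infty$. Next take a cutoff that vanishes on $B_{\rho/2}$, equals $1$ outside $B_\rho$, and has gradient $O(1/\rho)$. By (6.2), its time-integrated flux tends to zero as $\rho\to\infty$, so the measures $e(t)dx$ are tight as $t\uparrow T$. Hence they converge to a finite measure $\mu$ against all bounded continuous functions.

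Let $\Sigma=\{x:\mu(\{x\})\ge\varepsilon_1\}$, where $\varepsilon_1$ is a small absolute constant. This set is finite, and each of its points is singular at time $T$.

Suppose that $x_0\notin\Sigma$. There are $\rho>0$ and $t_1<T$ such that the solution is smooth for $t_1\le t<T$ and $\int_{B_{2\rho}(x_0)}e(t)\le\varepsilon_1$ at those times. For a cutoff $\eta$ supported in this ball, Ladyzhenskaya's inequality and integration by parts give
$$\int\eta^2|\nabla d|^4\le C\varepsilon_1\int\big(\eta^2|\nabla^2d|^2+|\nabla\eta|^2|\nabla d|^2\big),$$
$$\int\eta^2|\nabla^2d|^2\le C\int\big(\eta^2|\tau|^2+\eta^2|\nabla d|^4+|\nabla\eta|^2|\nabla d|^2\big).$$
For small $\varepsilon_1$, it follows that $\nabla^2d$, $|\nabla d|^2$ and $\Xi$ belong to $L^2(B_\rho(x_0)\times(t_1,T))$.

The part of $q$ generated by $\Xi1_{B_\rho(x_0)}$ is then in $L^2_{t,x}$. The remaining part is bounded on $B_{\rho/2}(x_0)$ by $C\rho^{-1}\|\Xi\|_{L^{2,\infty}}\lesssim g/\rho$. So $P\in L^2(B_{\rho/2}(x_0)\times(t_1,T))$. By (H1), the same integrability holds for a short time after $T$. By (H3), the point $(x_0,T)$ is regular.

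Thus $\Sigma$ is exactly the singular set at time $T$. Off $\Sigma$, the pair $(u,\nabla d)(t)$ converges locally uniformly as $t\uparrow T$. Therefore
$$\mu=e(T)\,dx+\sum_{x\in\Sigma}c_x\delta_x,\qquad c_x>0.\tag{6.3}$$
By (H2) and tightness, $\mu$ has an atom, so $\Sigma\ne\emptyset$.

### 6.3. Quantization

Suppose that $|t-t'|\le4^{-k}$. Put $v=d(t)-d(t')$, and let $\varepsilon$ be the $L^2$ norm of $g$ between $t$ and $t'$. Since $\|\nu\|_2\lesssim g$ and $\|u\cdot\nabla d\|_{4/3}\lesssim g^{1/2}$, Bernstein's inequality gives, for each $l\ge0$,
$$\|\nabla S_{k+l}v\|_2\le C_l\Big|\int_{t'}^t\big(2^kg+2^{3k/2}g^{1/2}\big)\Big|\le C_l(\varepsilon+\varepsilon^{1/2}).\tag{6.4}$$
As a function of the map, $\theta_k$ is a seminorm, and $\theta_k(w)\lesssim\min\{\|\nabla w\|_2,2^k\|w\|_2\}$. Splitting $v=S_{k+l}v+H_{k+l}v$, we obtain
$$\theta_k(d(t))\le\theta_k(d(t'))+C_l(\varepsilon+\varepsilon^{1/2})+C2^{-l}.\tag{6.5}$$
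Given sequences $t_n$ and $k_n$, we write $W_n=S_{k_n}d(t_n)$ and $V_n=H_{k_n}d(t_n)$.

*A finite singular time $T$.* Since $g\in L^2$, there are times $t_n\uparrow T$ with $(T-t_n)g(t_n)^2\to0$. Choose $k_n$ with $T-t_n\le4^{-k_n}<4(T-t_n)$. By (2.4), $\theta_{k_n}(d(T))\to0$. So (6.5), with $t'=T$, gives
$$\theta_{k_n}(d(t_n))+2^{-k_n}g(t_n)\longrightarrow0.\tag{6.6}$$
By (6.4), $\nabla W_n\to\nabla d(T)$ strongly in $L^2$. Also $\nabla V_n\rightharpoonup0$.

Let $\mathcal O$ be a disc centred at $x\in\Sigma$ whose closure contains no other point of $\Sigma$. The maps $d(t_n)$ are bounded, and they are uniformly Lipschitz near $\partial\mathcal O$. Hence $V_n\to0$ uniformly on $\partial\mathcal O$. By (6.6), Lemma 3 applies with some $\delta_n\to0$. Using (6.3) and the strong continuity of $u$, we conclude that
$$2c_x=\lim_n\int_{\mathcal O}\big(|\nabla d(t_n)|^2-|\nabla d(T)|^2\big)=\lim_n\int_{\mathcal O}|\nabla V_n|^2\in8\pi\mathbb Z .$$
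Each singular point therefore lowers $E$ by a positive integer multiple of $4\pi$. This proves (b).

*Infinite time.* Choose $t_n\to\infty$ with $t_ng(t_n)^2\to0$, and choose $k_n$ with $t_n\le4^{-k_n}<4t_n$. For each fixed $t'$,
$$\theta_k(d(t'))+\|\nabla S_kd(t')\|_2\to0\qquad\text{as }k\to-\infty .$$
Choose $t_n'\le t_n$ tending to infinity so slowly that this quantity tends to zero along $(k_n,t'_n)$. Since $\int_{t'_n}^\infty g^2\to0$, estimates (6.4) and (6.5) give (6.6) and $\|\nabla W_n\|_2\to0$.

By Lemma 3, the distance from $\int|\nabla d(t_n)|^2$ to $8\pi\mathbb Z$ tends to zero. Together with (6.1) and the monotonicity of $E$, this proves (c).

### 6.4. The threshold $16\pi$

On $[0,T_1)$, the map $d-d_*$ is continuous in $H^1$, so $\deg d(t)=0$ there. If $g$ vanishes almost everywhere on this interval, then $u=0$ and $d$ is a finite-energy harmonic map of degree zero. Such a map is holomorphic or antiholomorphic, hence constant, and (d) holds.

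Otherwise, there is $\varepsilon>0$ such that $2E(t)\le16\pi-\varepsilon$ for all $t<T_1$ sufficiently close to $T_1\le\infty$. Take the sequence $t_n\to T_1$ from §6.3, and apply (3.5) and (3.6) with $\mathcal O=\mathbb R^2$. The symbols of $S_k$ and $H_k$ are nonnegative, so
$$16\pi-\varepsilon\ge\|\nabla W_n\|_2^2+\|\nabla V_n\|_2^2\ge8\pi\big(|m_+-m_-|+m_++m_-\big)-o(1).$$
The right side equals $16\pi\max\{m_+,m_-\}-o(1)$. Hence $m_\pm=0$ for large $n$, and $\|\nabla V_n\|_2\to0$.

If $T_1<\infty$, this gives $\nabla d(t_n)\to\nabla d(T_1)$ strongly in $L^2$, contradicting $\Sigma\ne\emptyset$. So $T_1=\infty$. Then $\|\nabla W_n\|_2\to0$ as well, and (6.1) gives $E(t)\to0$. This proves (d). ∎
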